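\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ec}{\mathcal E}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\bC}{\mathbf C}
\newcommand{\bI}{\mathbf I}
\newcommand{\bB}{\mathbf B}
\newcommand{\bV}{\mathbf V}
\newcommand{\init}{\mathrm{in}}
\newcommand{\qsd}{\mathrm{qsd}}

\title{A short proof of convergence to the quasi-stationary distribution for the stochastic Becker-D\"oring model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hingant and Yvinec bounded the total variation distance between the law of the stochastic Becker-D\"oring process, conditioned on the absence of nucleation, and an explicit quasi-stationary distribution. We give a short proof of their theorem. It consists of a single coupling, in which the configuration that realizes the quasi-stationary distribution is independent of the conditioning event. The argument removes two exponentially growing factors from the bound. It also gives the nucleation rate, a lower bound on the nucleation time, and uniqueness of the quasi-stationary distribution without any moment condition.

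\smallskip

\noindent {\footnotesize {\bfseries Keywords}: Becker-D\"oring; Quasi-stationary distribution; Poisson marking; Coupling; Metastability}

\noindent {\footnotesize {\bfseries AMS MSC 2020}: 60J27; 60G55; 82C26.}
\end{abstract}

\section{Introduction}

In the Becker-D\"oring (BD) description of nucleation, clusters gain or lose one monomer at a time:
\begin{equation}
\emptyset \xrightleftharpoons[b_{2}]{a_1 z^2} C_{2}\,, \qquad C_i \xrightleftharpoons[b_{i+1}]{a_{i}z} C_{i+1}\,, \quad i\geq 2\,.
\end{equation}
Here $C_i$ counts the clusters of size $i$. The monomer concentration $z$ and the coefficients $a_i$, $b_i$ are positive constants. Given a threshold $n\geq 2$, nucleation occurs at the first time $\tau_n$ at which some cluster has size $n+1$.

The model originates in \cite{Becker1935}, and the metastability of its deterministic version was established by Penrose \cite{Penrose1989} and Kreer \cite{Kreer1993}. For the Markov chain $\bC(t)=(C_i(t))_{i\geq2}$, Hingant and Yvinec \cite{HY} found that a product $\Pi_n^\qsd$ of Poisson laws is a quasi-stationary distribution (QSD), which the process leaves at an explicit rate $J_n$. Their main result \cite[Theorem 5.2]{HY} concerns initial laws $\Pi^\init$ with a finite mean number of clusters, all of size at most $n$. It states that, for all $t\geq0$,
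\begin{equation}\label{eq:HY}
\|\PP_{\Pi^\init}\{\bC(t)\in\cdot\mid\tau_n>t\}-\Pi_n^\qsd\|
\leq K_n\left(\frac{H_n^\init}{\PP_{\Pi^\init}\{\tau_n>t\}}+e^{J_nt}H_n^\qsd\right)e^{-\gamma_nt}\,,
\end{equation}
with constants that are recalled below. Theirs is the only earlier proof we know. It first establishes quasi-stationarity, by computing the adjoint of the killed generator and applying a spectral criterion. It then estimates the absorption of one conditioned cluster and extends the estimate to all the initial clusters. Finally it compares both $\Pi^\init$ and $\Pi_n^\qsd$ with the conditioned process started from the empty state.

The purpose of this note is to obtain \eqref{eq:HY} in one step. Next to the initial clusters we place a Poisson family of \emph{virtual} clusters, which are not subject to the conditioning. The virtual clusters and those born after time $0$ together form a configuration of law $\Pi_n^\qsd$, and this configuration is independent of $\{\tau_n>t\}$. It can differ from $\bC(t)$ only if an initial or a virtual cluster is still present, so a union bound ends the proof. The only result we quote for this is the marking theorem for Poisson processes. Quasi-stationarity is a by-product rather than a prerequisite. The resulting bound always decays at rate $\gamma_n$, whereas the right-hand side of \eqref{eq:HY} tends to $0$ only if $\gamma_n>J_n$.

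The ingredients are known. The formula for the QSD, the description by independent clusters and the idea of letting two systems share their new clusters are taken from \cite{HY}. Poisson product laws for open systems of independent particles are classical \cite{Kingman1969,Massey1993}, and Lemma \ref{lem:poisson} is an instance of the independence between the state of a stationary queue and its past output, which goes back to Burke \cite{Burke1956}. That conditioning a Poisson system to avoid a set simply deletes the trajectories that hit it is used by Asselah and Ferrari \cite[Sec.~3.3]{Asselah2006} to compute a Yaglom limit for independent random walks. See also \cite[Sec.~3.1]{Tung2026} for first passage times under Poisson immigration, and \cite{Wu2026} for couplings of linear reaction networks without conditioning.

\medskip

\noindent \textbf{Outline}: Sec.~\ref{sec:model} constructs the process up to time $\tau_n$. Sec.~\ref{sec:one} contains two computations on a single cluster. The main theorem is proved in Sec.~\ref{sec:qsd}. The last two sections draw consequences: the estimate on $\tau_n$ and uniqueness in Sec.~\ref{sec:tau}, and metastability in Sec.~\ref{sec:meta}.

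\medskip

\noindent \textbf{Notation}: $\Ec$ is the set of finitely supported sequences $C=(C_i)_{i\geq2}$ of non-negative integers, and $|C|=\sum_iC_i$. The unit sequences are $\mathbf e_2,\mathbf e_3,\ldots$, and we put $\mathbf e_1=\mathbf 0$. The threshold $n\geq2$ is fixed. The subset $\Ec_n$ consists of the sequences that vanish beyond $n$, which we identify with $(C_2,\ldots,C_n)$. The total variation distance is $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. It is at most the probability that two random variables with laws $\mu$ and $\nu$, defined on the same space, differ.

\section{The model}\label{sec:model}

The BD process $\bC$ is the minimal continuous-time Markov chain on $\Ec$ with the following jumps. It goes from $C$ to $C+\mathbf e_2$ at rate $a_1z^2$ and, for each $i\geq2$, to $C-\mathbf e_i+\mathbf e_{i+1}$ at rate $a_izC_i$ and to $C-\mathbf e_i+\mathbf e_{i-1}$ at rate $b_iC_i$. Its initial law $\Pi^\init$ is carried by $\Ec_n$, and
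\[\tau_n=\inf\{t\geq0\mid\bC(t)\notin\Ec_n\}\,.\]

As in \cite{HY}, we build the process cluster by cluster. Let $Y$ be the chain on $\{1,\ldots,n+1\}$ which is absorbed at $1$ and at $n+1$, with rates
\[q_{i,i+1}=a_iz\,,\quad q_{i,i-1}=b_i\,,\quad q_{i,i}=-(a_iz+b_i)\,,\qquad 2\leq i\leq n\,,\]
and let $p_{ij}(t)$ be its transition function. We take two independent families of clusters:
\begin{itemize}
\item the \emph{initial} clusters, which at time $0$ form a configuration of law $\Pi^\init$;
\item the \emph{newborn} clusters, which appear with size $2$ at the points of a Poisson process of rate $a_1z^2$ on $(0,\infty)$.
\end{itemize}
Given their starting times and sizes, the clusters follow independent copies of $Y$. Only finitely many jumps occur in bounded time. Until a cluster reaches $n+1$, the numbers of clusters of each size $i\geq2$ form a Markov chain, and adding the individual rates gives the rates of $\bC$. We have thus constructed $\bC$ up to time $\tau_n$, and no non-explosion hypothesis is needed.

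For a given $t\geq0$, let $I_j$ and $B_j$ be the numbers of initial and of newborn clusters in state $j$ at time $t$. Put $\bI=(I_2,\ldots,I_n)$ and $\bB=(B_2,\ldots,B_n)$; these vectors omit the coordinate $n+1$. Then
\begin{equation}\label{eq:repr}
\{\tau_n>t\}=\{I_{n+1}=0\}\cap\{B_{n+1}=0\}\,,\qquad\text{and on this event}\quad\bC(t)=\bI+\bB\,.
\end{equation}
This event has positive probability, since it contains the event that nothing jumps in $[0,t]$. We set
\begin{equation}\label{eq:G}
G(t)=\PP\{I_{n+1}=0\}\geq\PP_{\Pi^\init}\{\tau_n>t\}\,.
\end{equation}

\section{Two facts on one cluster}\label{sec:one}

Let $m_i=Q_iz^i$, where $Q_1=1$ and $Q_i=a_1\cdots a_{i-1}/(b_2\cdots b_i)$, so that $a_izm_i=b_{i+1}m_{i+1}$. For $1\leq i\leq n+1$, define
\[J_n=\left(\sum_{k=1}^n\frac1{a_kzm_k}\right)^{-1},\qquad h_i=J_n\sum_{k=i}^n\frac1{a_kzm_k}\,,\qquad f_i=m_ih_i\,.\]
The $f_i$, written $f_i^n$ in \cite{HY}, form the constant-flux profile of classical nucleation theory. Indeed $1=h_1>\cdots>h_{n+1}=0$, so that $f_1=z$, $f_{n+1}=0$ and $f_i\leq m_i$, and
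\begin{equation}\label{eq:flux}
a_izf_i-b_{i+1}f_{i+1}=a_izm_i(h_i-h_{i+1})=J_n\,,\qquad 1\leq i\leq n\,.
\end{equation}

The first fact is that births maintain this profile: for all $t\geq0$,
\begin{equation}\label{eq:balance}
\sum_{i=2}^nf_i\,p_{ij}(t)+a_1z^2\int_0^tp_{2j}(s)\,ds=
\begin{cases}f_j&\text{if }2\leq j\leq n\,,\\ J_nt&\text{if }j=n+1\,.\end{cases}
\end{equation}
The two sides agree at $t=0$. The backward equation reads $p_{ij}'=a_iz(p_{i+1,j}-p_{ij})-b_i(p_{ij}-p_{i-1,j})$ for $2\leq i\leq n$. As $f_1=z$, $f_{n+1}=0$ and $p_{1j}=0$, the derivative of the left-hand side is therefore
\[\sum_{i=1}^n(a_izf_i-b_{i+1}f_{i+1})(p_{i+1,j}-p_{ij})\,.\]
By \eqref{eq:flux} this sum telescopes to $J_n\,p_{n+1,j}=J_n\mathbf 1_{j=n+1}$, which proves \eqref{eq:balance}.

The second fact is a bound on $u_i(t)=\sum_{j=2}^np_{ij}(t)$, the probability that a cluster started at $i$ is not yet absorbed. We use the standard symmetrization, as in \cite{Kreer1993}. Let $L=(q_{i,j})_{2\leq i,j\leq n}$ and $\langle v,w\rangle=\sum_{i=2}^nm_iv_iw_i$. Extending $v$ and $w$ by $0$ at $1$ and $n+1$, and summing by parts,
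\[\langle v,Lw\rangle=-\sum_{i=1}^na_izm_i(v_{i+1}-v_i)(w_{i+1}-w_i)\,.\]
So $L$ is self-adjoint and negative definite. Let $-\gamma_n<0$ be its largest eigenvalue.\footnote{In \cite{HY}, $\gamma_n$ is a constant taken from \cite{Kreer1993} for which the entries of $e^{tL}$ are $O(e^{-\gamma_nt})$. Applying $e^{tL}$ to a top eigenvector shows that no such constant exceeds the one used here.} Since $u(t)=e^{tL}\mathbf 1$, we have $m_iu_i(t)^2\leq\langle u(t),u(t)\rangle\leq e^{-2\gamma_nt}\langle\mathbf 1,\mathbf 1\rangle$ for $2\leq i\leq n$. That is,
\begin{equation}\label{eq:decay}
u_i(t)\leq\frac{K_n}{\sqrt{m_i}}\,e^{-\gamma_nt}\,,\qquad\text{with}\quad K_n=\Big(\sum_{j=2}^nm_j\Big)^{1/2}.
\end{equation}

\section{Convergence to the quasi-stationary distribution}\label{sec:qsd}

Let $\Pi_n^\qsd$ be the law on $\Ec_n$ of independent Poisson variables with means $f_2,\ldots,f_n$. The next statement is \cite[Proposition 5.1]{HY}.

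\begin{proposition}\label{prop:qsd}
For all $t\geq0$,
\[\PP_{\Pi_n^\qsd}\{\bC(t)\in\cdot\mid\tau_n>t\}=\Pi_n^\qsd\qquad\text{and}\qquad\PP_{\Pi_n^\qsd}\{\tau_n>t\}=e^{-J_nt}\,.\]
\end{proposition}

\begin{theorem}\label{thm:main}
Let $\Pi^\init$ be a probability distribution on $\Ec_n$ with $\EE_{\Pi^\init}|C|<\infty$. For all $t\geq0$,
\[\|\PP_{\Pi^\init}\{\bC(t)\in\cdot\mid\tau_n>t\}-\Pi_n^\qsd\|\leq K_n\left(\frac{H_n^\init}{G(t)}+H_n^\qsd\right)e^{-\gamma_nt}\,,\]
where
\[H_n^\init=\sum_{i=2}^n\frac{\sqrt{m_i}}{f_i}\,\EE_{\Pi^\init}[C_i]\qquad\text{and}\qquad H_n^\qsd=\sum_{i=2}^n\sqrt{m_i}\,.\]
\end{theorem}

The constants $K_n$, $H_n^\init$ and $H_n^\qsd$ are those of \cite{HY}. By \eqref{eq:G} and $1\leq e^{J_nt}$, the theorem implies \eqref{eq:HY}.

For both proofs we add a third family of clusters, independent of the first two. These \emph{virtual} clusters form at time $0$ a configuration of law $\Pi_n^\qsd$, and then follow independent copies of $Y$. Let $V_j$ be the number of them in state $j$ at time $t$, and put $\bV=(V_2,\ldots,V_n)$.

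\begin{lemma}\label{lem:poisson}
The variables $V_2,\ldots,V_{n+1},B_2,\ldots,B_{n+1}$ are independent. The vector $\bV+\bB$ has law $\Pi_n^\qsd$, and $V_{n+1}+B_{n+1}$ is Poisson with mean $J_nt$.
\end{lemma}

\begin{proof}
We recall the marking theorem \cite[Sec.~5.2]{Kingman1993}. Suppose that the points of a Poisson process with finite intensity $\mu$ are marked independently, a point $x$ receiving the mark $j$ with probability $\pi_j(x)$. Then the numbers of points carrying the different marks $j$ are independent Poisson variables with means $\int\pi_j\,d\mu$.

Mark each cluster by its state at time $t$. The starting sizes of the virtual clusters form a Poisson process on $\{2,\ldots,n\}$ with intensity $(f_i)$, for which $\pi_j(i)=p_{ij}(t)$. The birth times form an independent Poisson process on $(0,t]$ with intensity $a_1z^2ds$, for which $\pi_j(s)=p_{2j}(t-s)$. Hence all the $V_j$ and $B_j$ are independent and Poisson, and the mean of $V_j+B_j$ is given by \eqref{eq:balance}.
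\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:qsd}]
Let the virtual clusters serve as the initial ones in \eqref{eq:repr}. Then $\{\tau_n>t\}=\{V_{n+1}+B_{n+1}=0\}$. By Lemma \ref{lem:poisson}, this event has probability $e^{-J_nt}$ and is independent of $\bV+\bB$, whose law is $\Pi_n^\qsd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The event $\{\tau_n>t\}$ depends only on $I_{n+1}$ and $B_{n+1}$, so by Lemma \ref{lem:poisson} it is independent of $(\bV,\bB)$. Conditionally on this event, $\bV+\bB$ therefore still has law $\Pi_n^\qsd$, while $\bI+\bB=\bC(t)$. The two vectors agree when $\bI=\bV=\mathbf 0$. Since the three families are independent,
\begin{equation}\label{eq:coupling}
\begin{aligned}
\|\PP_{\Pi^\init}\{\bC(t)\in\cdot\mid\tau_n>t\}-\Pi_n^\qsd\|
&\leq\PP\{\bI\neq\mathbf 0\mid I_{n+1}=0\}+\PP\{\bV\neq\mathbf 0\}\\
&\leq\frac{\PP\{\bI\neq\mathbf 0\}}{G(t)}+\PP\{\bV\neq\mathbf 0\}\,.
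\end{aligned}
\end{equation}
Finally, by \eqref{eq:decay} and $f_i\leq m_i$,
\begin{align*}
\PP\{\bI\neq\mathbf 0\}&\leq\EE|\bI|=\sum_{i=2}^n\EE_{\Pi^\init}[C_i]\,u_i(t)\leq K_nH_n^\init e^{-\gamma_nt}\,,\\
\PP\{\bV\neq\mathbf 0\}&\leq\EE|\bV|=\sum_{i=2}^nf_i\,u_i(t)\leq K_nH_n^\qsd e^{-\gamma_nt}\,.\qedhere
\end{align*}
\end{proof}

\section{Estimate on $\tau_n$ and uniqueness}\label{sec:tau}

The proof of \eqref{eq:HY} is now complete. The same construction gives the lower bound on $\tau_n$ of \cite[Theorem 6.1]{HY}, which is obtained there by a further, monotone coupling. Put
\[G_n^\init=\EE_{\Pi^\init}\Big[\prod_{i=2}^nh_i^{C_i}\Big]>0\,.\]
The inequality $\prod_kx_k\geq1-\sum_k(1-x_k)$, valid for $x_k\in[0,1]$, shows that $G_n^\init\geq1-\sum_{i=2}^n(1-h_i)\EE_{\Pi^\init}[C_i]$.

\begin{theorem}\label{thm:tau}
Let $\Pi^\init$ be any probability distribution on $\Ec_n$. For all $t\geq0$,
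\[G(t)\geq G_n^\init\qquad\text{and}\qquad\PP_{\Pi^\init}\{\tau_n>t\}\geq G_n^\init e^{-J_nt}\,.\]
Moreover $\PP_{\Pi^\init}\{\bC(t)\in\cdot\mid\tau_n>t\}$ converges to $\Pi_n^\qsd$ in total variation as $t\to\infty$. In particular, $\Pi_n^\qsd$ is the only QSD on $\Ec_n$.
\end{theorem}

\begin{proof}
By \eqref{eq:flux}, $m_i\sum_jq_{i,j}h_j=-J_n+J_n=0$ for $2\leq i\leq n$. So $h$ is harmonic for $Y$, and $h_i=\sum_jp_{ij}(t)h_j\leq1-p_{i,n+1}(t)$. It follows that
\[G(t)=\EE_{\Pi^\init}\Big[\prod_{i=2}^n\big(1-p_{i,n+1}(t)\big)^{C_i}\Big]\geq G_n^\init\,.\]
By \eqref{eq:repr} and Lemma \ref{lem:poisson},
\[\PP_{\Pi^\init}\{\tau_n>t\}=G(t)\,\PP\{B_{n+1}=0\}\geq G_n^\init\,\PP\{V_{n+1}+B_{n+1}=0\}=G_n^\init e^{-J_nt}\,.\]
No moment condition was used in \eqref{eq:coupling}. Its right-hand side tends to $0$, because $G(t)\geq G_n^\init$, $\PP\{\bV\neq\mathbf 0\}\to0$, and
\[\PP\{\bI\neq\mathbf 0\}\leq\EE_{\Pi^\init}\Big[\min\Big(1,\sum_{i=2}^nC_iu_i(t)\Big)\Big]\longrightarrow0\]
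by dominated convergence. If $\Pi^\init$ is a QSD, the conditional law equals $\Pi^\init$ at all times, so $\Pi^\init=\Pi_n^\qsd$.
\end{proof}

Thus the prefactor in Theorem \ref{thm:main} is bounded in time, and the convergence is exponential for every choice of the parameters. This cannot be read from \eqref{eq:HY}. For instance, $\gamma_2=a_2z+b_2$ is smaller than $J_2=a_1a_2z^3/(a_2z+b_2)$ when $a_1$ is large.

\section{Metastability close to $z_s$}\label{sec:meta}

Suppose that $\bC$ does not explode, so that $\bC(t)$ is also defined after $\tau_n$, and that $\EE_{\Pi^\init}|C|<\infty$. Removing the conditioning changes the law of $\bC(t)$ by at most $\PP_{\Pi^\init}\{\tau_n\leq t\}$ in total variation. Theorems \ref{thm:main} and \ref{thm:tau} therefore give
\begin{equation}\label{eq:meta}
\|\PP_{\Pi^\init}\{\bC(t)\in\cdot\}-\Pi_n^\qsd\|\leq(1-G_n^\init)+J_nt+K_n\left(\frac{H_n^\init}{G_n^\init}+H_n^\qsd\right)e^{-\gamma_nt}\,.
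\end{equation}

To interpret this bound we quote the asymptotics collected in \cite[Sec.~7]{HY}, which rest on \cite{Kreer1993,Penrose1989} and were not used above. Assume the hypotheses (H1)--(H3) of \cite{HY} on the coefficients. Let $z$ decrease to $z_s=\lim_ib_i/a_i$, let $n$ be the critical size at which $b_i/a_i$ crosses $z$, and let $\Pi^\init$ be a fixed law carried by some $\Ec_j$. Then $G_n^\init\to1$ and $H_n^\init$ stays bounded. The quantities $K_n$, $H_n^\qsd$ and $1/\gamma_n$ grow at most like a power of $1/(z-z_s)$, while $J_n$ vanishes faster than every power of $z-z_s$. Hence the right-hand side of \eqref{eq:meta} tends to $0$ at time $t=(z-z_s)^{-r}$, for every sufficiently large $r$. This is the metastability of $\Pi_n^\qsd$ described in \cite{HY}.

\end{document}
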